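# Embedded surfaces in Schwarzschild and AdS–Schwarzschild manifolds: rigidity without star-shapedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Miao and Wang proved that star-shaped spheres in a Schwarzschild or AdS–Schwarzschild manifold are determined by their metric and mean curvature. In ambient dimension three we replace star-shapedness by embeddedness. In AdS–Schwarzschild this works outside an explicit compact collar of the horizon, and everywhere if the mass is negative. In Schwarzschild it works when $(\min r)^3\ge C_0m(\max r)^2$. The surfaces may have any genus and need not enclose the horizon, provided the two embeddings are topologically equivalent. The data also determine the mass.

## 1. Introduction

Fix $\kappa\ge0$. For $m\in\mathbb R$ put
$$f_m(r)=\Big(1+\kappa r^2-\frac{2m}r\Big)^{1/2},\qquad g_m=f_m^{-2}dr^2+r^2g_{S^2}$$
on $N_m=\{r>r_m\}\subset\mathbb R^3$. Here $r_m$ is the positive zero of $f_m$ if $m>0$, and $r_m=0$ otherwise. This is the Schwarzschild ($\kappa=0$) or AdS–Schwarzschild ($\kappa>0$) manifold. Its scalar curvature is $-6\kappa$.

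Li, Miao and Wang [LMW, Question 1.1] asked whether two isometric surfaces with the same mean curvature in a static 3-manifold must be congruent. To my knowledge, the best previous results for $m\neq0$ are the following.

* [LMW] proves this for two **star-shaped** spheres, in every dimension, in a class of warped products containing $N_m$.
* Chen and Zhang [CZ] prove it for surfaces enclosing the Schwarzschild horizon, if one of them is **convex** and has $\mathrm{Ric}(\nu,\nu)\le0$.
* Lu and Miao [LM] prove it for hypersurfaces enclosing the Schwarzschild horizon under an **outer-minimizing** hypothesis. They use the equality case of the Penrose inequality with corners; see also Shi, Wang and Yu [SWY].

For $m=0$, see [LT] for spheres and [HMZ] for embedded mean-convex hypersurfaces. The answer is negative for immersed tori in $\mathbb R^3$ [BHS].

Each of the results for $m\ne0$ restricts the shape of the surface. Our main theorem restricts only the range of $r$ on it.

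Call two embeddings $\iota,\tilde\iota$ of a closed connected surface *topologically equivalent* if:

* both enclose the origin or neither does; and
* $\tilde\iota=\Psi\circ\iota$ for some homeomorphism $\Psi$ of $\mathbb R^3$.

For smooth spheres the second condition is automatic, by Alexander's theorem. Mean curvature is taken with respect to the outward normal.

**Theorem 1.** *There is a universal constant $C_0$ with the following property. Let $m,\tilde m\ne0$ and let $\Sigma$ be a closed connected surface. Let $\iota:\Sigma\to N_m$ and $\tilde\iota:\Sigma\to N_{\tilde m}$ be topologically equivalent smooth embeddings with the same induced metric and the same mean curvature. Let $a$ and $b$ be the minimum and maximum of $r$ on the union of their images, and put $\bar m=\max(m,\tilde m)$. Assume one of the following:*

**(a)** *$\kappa>0$ and $\kappa a^3\ge9\bar m$;*

**(b)** *$\kappa=0$, both masses are positive, and $a^3\ge C_0\bar m\,b^2$.*

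*Then $m=\tilde m$, and $\tilde\iota=O\circ\iota$ for some $O\in O(3)$.*

Neither surface has to be star-shaped, mean-convex or outer-minimizing. For negative masses the inequality in (a) always holds. Condition (b) covers all surfaces in a shell $\{a\le r\le\Lambda a\}$ with $a\ge C_0\Lambda^2\bar m$. I do not know whether the radial restrictions for positive mass can be removed, and the proof is three-dimensional. Section 7 adds a simpler observation, which weakens the ambient hypothesis of [LMW, Theorem 1.1] in every dimension.

**Method.** As in [SWY, LM], we glue one side of $\iota(\Sigma)$ to the opposite side of $\tilde\iota(\Sigma)$. Without a shape hypothesis, the horizon of the glued manifold might lie behind a surface of smaller area. Penrose inequalities, including the recent ones [BZ, OA], see only that smaller area, so their equality cases do not apply directly.

The new idea is to use *both* gluings. Their volumes add up to the volume of the two original manifolds. We bound each volume from below by inverse mean curvature flow, following Brendle and Chodosh [BC], and show that a hidden horizon would produce too much volume. This forces equality, from which we extract an isometry.

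## 2. The two gluings

By scaling, assume $\kappa\in\{0,1\}$. Put $p(t)=t+\kappa t^3$, so that $tf_m(t)^2=p(t)-2m$.

If $m>0$, let $r_0=r_m$. If $m<0$, choose $r_0\in(0,a)$ so small that $f_m$ is decreasing on $(0,r_0]$. On $\{r\ge r_0\}$ write
$$g_m=ds^2+\lambda(s)^2g_{S^2},\qquad \lambda(0)=r_0,\qquad k=\lambda'/\lambda .$$
Then
$$\nabla^2s=k(s)(g_m-ds^2),\qquad \mathrm{Ric}+2\kappa g_m=\frac m{r^3}(g_m-3\,ds^2).\tag{1}$$
The shell $\{r_0\le r\le R\}$ has volume $4\pi V(R)$, where
$$V(R)=\int_{r_0}^R\frac{t^2}{f_m(t)}\,dt .$$
A tilde denotes the corresponding object for $\tilde m$ and $\tilde\iota$.

The surface $\iota(\Sigma)$ cuts $\{r\ge r_0\}$ into two connected closed regions. Call them $P$ and $Q$, with $\{r=r_0\}\subset P$. Let $\nu$ point from $P$ into $Q$, and let $h$ be the second fundamental form for this normal. By topological equivalence, $\nu$ and $\tilde\nu$ are both outward or both inward. Hence
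$$v=\tilde h-h\quad\text{satisfies}\quad \operatorname{tr}v=0 .$$

Glue along $\Sigma$ in Fermi coordinates to form
$$M=P\cup_\Sigma\tilde Q,\qquad \tilde M=\tilde P\cup_\Sigma Q .$$
Each carries a Lipschitz metric. Because of $\Psi$, each is homeomorphic to $\mathbb R^3$ minus an open ball. One has the end of $N_m$ and the other has the end of $N_{\tilde m}$.

Let $M'\subset M$ be the compact region bounded by $\partial M$ and the sphere $S=\{r=2b\}$ in the end. The four pieces have only been rearranged, so
$$\mathrm{Vol}(M')+\mathrm{Vol}(\tilde M')=4\pi\big(V(2b)+\tilde V(2b)\big).\tag{2}$$
Everything said about $M$ in Sections 2–4 applies equally to $\tilde M$.

We use a version of Miao's smoothing [Mi].

**Lemma 2.** *There are smooth metrics $g_j$ on $M$ that converge uniformly to the glued metric, agree with it outside the $1/j$-neighbourhood $U_j$ of $\Sigma$, and have uniformly bounded scalar curvature.*

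*Proof.* Near $\Sigma$ the metric is $dy^2+\gamma_y$, where $\gamma_y=\beta_y+|y|v$ and $\beta$ is $C^{1,1}$. Smooth $\beta$ inside $U_j$, keeping it bounded in $C^2$. Replace $|y|$ by $\zeta(jy)/j$, where $\zeta$ is smooth and $\zeta(x)=|x|$ for $|x|\ge1/2$.

The only term in the scalar curvature that could be unbounded is $-j\zeta''(jy)\operatorname{tr}v$, with the trace taken in the new metric. This trace is $O(1/j)$ on $U_j$, because $\operatorname{tr}_{\gamma_0}v=0$. ∎

From now on $j$ is large, and quantities with index $j$ are computed using $g_j$.

## 3. Inverse mean curvature flow

Fill in $\partial M$ with a ball $E_0$ and extend $g_j$ smoothly. The result is complete and simply connected. It has one end, on which $2\log r$ solves the level-set inverse mean curvature flow.

By Huisken and Ilmanen [HI, Theorem 3.1], there is a proper locally Lipschitz weak solution $u_j$ with initial set $E_0$. It satisfies $u_j\ge0$ on $M$ and $u_j=0$ on $\partial M$. Put $E_t=E_0\cup\{u_j<t\}$. We use the following facts from [HI, §§1–5].

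**(H1)** For every Lipschitz $\xi$ with compact support in the interior of $M$,
$$\int\big(|\nabla(u_j+\xi)|-|\nabla u_j|+\xi|\nabla u_j|\big)\ge0 .$$

**(H2)** For $t>0$, $\partial E_t$ is a connected closed $C^1$ surface, and no enclosing surface has smaller area. There is $\rho_j\in(0,r_0]$ such that $|\partial E_t|=4\pi\rho_j^2e^t$ for all $t>0$. For almost every $t$, the weak mean curvature of $\partial E_t$ is $H=|\nabla u_j|$. Connectedness is [HI, Lemma 4.2], whose proof uses only simple connectivity and the single end.

**(H3)** Put $\mathcal W(t)=\int_{\partial E_t}H^2$. For $0\le t_1<t_2$,
$$\mathcal W(t_2)\le \mathcal W(t_1)+\int_{t_1}^{t_2}\Big(8\pi-\tfrac12\mathcal W(t)-\int_{\partial E_t}\mathrm{Scal}\Big)dt .$$
This is the growth formula [HI, 5.7], combined with the Gauss equation, the weak Gauss–Bonnet formula and $\chi(\partial E_t)\le2$.

**(H4)** Weak solutions obey the comparison principle. Away from $E_0$, $|\nabla u_j|$ is bounded in terms of the local geometry alone [HI, Theorems 2.2 and 3.1].

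The case $\rho_j<r_0$ occurs when $\partial M$ is not outer-minimizing. Define the area radius and its sublevel sets by
$$w_j=\rho_je^{u_j/2},\qquad \Omega_j(R)=\{w_j<R\}\subset M .$$

**Lemma 3.** *There is $R_1>2b$, independent of $j$, such that $w_j<R_1$ on $M'$ and $w_j\le R_1r/(2b)$ outside $M'$. If $\kappa=0$ and $0<m,\tilde m\le b/4$, one can take $R_1=C_1b$ with $C_1$ universal.*

*Proof.* By (H2) and the Jordan–Brouwer theorem, $E_t$ and its complement are connected.

Suppose $w_j>\tau>2b$ on $S$. Then $S$ encloses $\Omega_j(\tau)$, and (H2) gives $4\pi\tau^2\le|S|=16\pi b^2$, a contradiction. So $\min_Sw_j\le2b$.

The gradient bound, applied in $\{3b/2<r<3b\}$, bounds the oscillation of $u_j$ on $S$. In the Schwarzschild case this bound is universal, by rescaling to $b=1$. Hence $w_j<R_1$ on $S$.

The connected unbounded set $\{w_j\ge R_1\}$ misses $S$, so it misses $M'$. The bound outside $M'$ follows by comparison with the radial flow starting at $S$. ∎

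We use the same $R_1$ for $M$ and $\tilde M$, and we set $C_0=40C_1^2$. In case (b) this gives $b\ge a\ge4\bar m$, so we take $R_1=C_1b$.

**Lemma 4.** *There are positive numbers $\varepsilon_j\to0$ with the following property. Put*
$$2\mu_j=p(\rho_j)-\rho_jf_m(r_0)^2-\varepsilon_j,\qquad z_j=\frac{|\nabla w_j|}{f_{\mu_j}(w_j)},\qquad \phi(z)=\tfrac12(z-1)^2(z+2).$$
*Then for every $R>\rho_j$,*
$$\mathrm{Vol}\,\Omega_j(R)\ \ge\ 4\pi\int_{\rho_j}^R\frac{\tau^2\,d\tau}{f_{\mu_j}(\tau)}+\int_{\Omega_j(R)}\phi(z_j).\tag{3}$$

*Proof.* We have $\mathcal W(0)=16\pi f_m(r_0)^2$ and $\mathrm{Scal}\ge-6\kappa-C\mathbf 1_{U_j}$. Integrate (H3) with the factor $\tau=\rho_je^{t/2}$ and use the coarea formula. This gives
$$\frac{\tau\,\mathcal W}{16\pi}\le\rho_jf_m(r_0)^2+p(\tau)-p(\rho_j)+\varepsilon_j,\qquad \varepsilon_j:=\frac1j+C\int_{U_j}|\nabla w_j| .$$
The right side is positive and equals $\tau f_{\mu_j}(\tau)^2$. Since $|\nabla w_j|=\tau H/2$ on $\{w_j=\tau\}$, for almost every $\tau>\rho_j$ we get
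$$\int_{\{w_j=\tau\}}|\nabla w_j|^2\le4\pi\tau^2f_{\mu_j}(\tau)^2.\tag{4}$$

Now $U_j\subset\Omega_j(R_1)$, and the coarea formula gives $\int_{\Omega_j(R_1)}|\nabla w_j|\le\frac43\pi R_1^3$. So $\varepsilon_j$ is bounded. By (4), $\int_{U_j}|\nabla w_j|^3$ is then bounded too. Since $\mathrm{Vol}(U_j)\to0$, Hölder's inequality gives $\varepsilon_j\to0$.

Let $I$ be the first term on the right of (3). The coarea formula and (4) give
$$\int_{\Omega_j(R)}z_j=I,\qquad \int_{\Omega_j(R)}z_j^3\le I .$$
Since $\phi(z)=1-\frac32z+\frac12z^3$, (3) follows. ∎

**Lemma 5.** *For $R\ge R_1$,*
$$\limsup_{j\to\infty}\big(\mathrm{Vol}\,\Omega_j(R)+\mathrm{Vol}\,\tilde\Omega_j(R)\big)\le4\pi\big(V(R)+\tilde V(R)\big)+\eta(R),\tag{5}$$
*where $\eta(R)\to0$ as $R\to\infty$. If both masses are positive, then $\eta=0$.*

*Proof.* Let $m'\in\{m,\tilde m\}$ be the mass of the end of $M$. By Lemma 3, $\Omega_j(R)\supset M'$. Replacing $M'$ by the ball $\{r\le2b\}$ turns $\Omega_j(R)$ into a domain $D\subset\mathbb R^3$ whose boundary has $g_{m'}$-area $4\pi R^2$. We claim that, uniformly in $j$,
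$$\mathrm{Vol}\big(\Omega_j(R)\setminus M'\big)\le4\pi\int_{2b}^R\frac{t^2\,dt}{f_{m'}(t)}+\tfrac12\eta(R).\tag{6}$$

If $m'>0$, coordinate spheres enclose the most volume among surfaces of the same area that enclose the horizon. This is due to Bray [Br] for $\kappa=0$, and is [CGGK, Theorem 4.2] for $\kappa>0$. So (6) holds without an error term.

If $m'<0$, then $\kappa=1$. By Lemma 3, $D\supset\{r<cR\}$ with $c=2b/R_1$. On $\{r\ge cR\}$, the metric $g_{m'}$ and the hyperbolic metric agree up to a factor $1+O(R^{-3})$. Their volume measures there differ by $O(r^{-2})\,dr\,dA_{S^2}$, which has total mass $O(1/R)$.

Thus $\partial D$ has hyperbolic area $4\pi R^2+O(1/R)$. By the hyperbolic isoperimetric inequality, the hyperbolic volume of $D$ exceeds that of $\{r<R\}$ by at most $O(1/R)$. These two sets differ only within $\{r\ge cR\}$, so (6) holds with error $O(1/R)$.

Add (6) for the two manifolds and use (2). ∎

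## 4. A hidden horizon produces too much volume

For $0\le\rho<R$ let
$$W(\rho,R)=\int_\rho^R\frac{t^{5/2}\,dt}{\sqrt{p(t)-p(\rho)}} .$$
This is the function $V(R)$ for the model with horizon radius $\rho$.

**Lemma 6.** *Let $m>0$. There is a constant $\Lambda<V(a)$ such that*
$$V(R)-W(\rho,R)\le\Big(1-\frac{\rho^2}{r_0^2}\Big)\Lambda\qquad(0\le\rho\le r_0).$$
*This holds for all $R\ge R_1$ in case (a), and for $R=R_1$ in case (b).*

*Proof.* Substitute $x=p(t)-p(\rho)$ and differentiate in $\rho>0$. The upper endpoint contributes a negative term, so
$$\partial_\rho W\le p'(\rho)\int_\rho^R\Big(\frac{t^{5/2}}{p'(t)}\Big)'\frac{dt}{\sqrt{p(t)-p(\rho)}}.\tag{7}$$

*Case (b).* Here (7) gives $\partial_\rho W\le5R_1^2$. Since $r_0=2m$ and $1-\rho/r_0\le1-\rho^2/r_0^2$, we can take $\Lambda=10mR_1^2$. Since $a\ge4m$,
$$V(a)\ge\frac{a^3-8m^3}3>\frac{a^3}4\ge10mC_1^2b^2=\Lambda .$$

*Case (a).* Put $\psi(t)=\dfrac{\sqrt{1+t^2}}{2(1+3t^2)}$. Direct differentiation gives
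$$\Big(\frac{t^{5/2}}{p'}\Big)'=\frac{t^{3/2}(5+3t^2)}{2(1+3t^2)^2}=-\psi'\sqrt p,\qquad (\log p\psi)'=\frac{1+t^2+6t^4}{p\,p'}>0 .$$
Hence $p(\rho)/p(t)\le\psi(t)/\psi(\rho)<1$ for $t>\rho$. By (7),
$$\partial_\rho W\le p'(\rho)\int_\rho^\infty\frac{-\psi'(t)\,dt}{\sqrt{1-\psi(t)/\psi(\rho)}}=2p'(\rho)\psi(\rho)=\sqrt{1+\rho^2}.$$

Take $\Lambda=\int_0^{r_0}\sqrt{1+t^2}\,dt$. Rescaling the variable shows that $\int_0^\rho\sqrt{1+t^2}\,dt\ge(\rho/r_0)^2\Lambda$. This gives the stated inequality. By Cauchy–Schwarz, $\Lambda\le r_0\sqrt{1+r_0^2/3}$.

It remains to bound $V(a)$ from below. Put $a_1=(9m)^{1/3}\le a$ and recall that $2m=r_0+r_0^3$. The AM–GM inequality gives
$$a_1^6=81\,r_0^2\Big(\frac{1+r_0^2}2\Big)^2\le3(1+2r_0^2)^3 .$$
Since $\frac79\cdot3^{1/3}<\frac98$, we get $f_m(a_1)^2=1+\frac79a_1^2<\frac94(1+r_0^2)$. As $f_m$ is increasing,
$$V(a)\ge\frac{a_1^3-r_0^3}{3f_m(a_1)}>\frac{r_0(1+\frac79r_0^2)}{\sqrt{1+r_0^2}}\ge r_0\sqrt{1+r_0^2/3}\ge\Lambda.\qquad∎$$

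**Proposition 7.** *Along a subsequence, $\rho_j\to r_0$, $\mu_j\to m$, and $z_j\to1$ in $L^3$ on every compact subset of $M$.*

*Proof.* Pass to a subsequence with $\rho_j\to\rho$ and $\tilde\rho_j\to\tilde\rho$. Then $\mu_j\to\mu$, where $2\mu=p(\rho)-\rho f_m(r_0)^2$. We claim that
$$\liminf_j\mathrm{Vol}\,\Omega_j(R)\ge4\pi\big(V(R)+\delta\big)\tag{8}$$
for all $R\ge R_1$ in case (a), and for $R=R_1$ in case (b). Here $\delta\ge0$ is independent of $R$, and $\delta>0$ unless $\rho=r_0$.

Suppose $m<0$. The choice of $r_0$ gives $\mu\ge m$, so $f_\mu\le f_m$. By (3) and Fatou's lemma, (8) holds with $\delta=\int_\rho^{r_0}t^2f_m^{-1}\,dt$.

Suppose $m>0$, so that $2\mu=p(\rho)$. Fix $a'\in(r_0,a)$. For large $j$, the metric $g_j$ equals $g_m$ on the shell $\{r_0\le r\le a'\}\subset P$. For $t>0$, each radial segment of this shell starts in $E_t$. So it either lies in $E_t$ or meets $\partial E_t$.

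Radial projection onto $\{r=r_0\}$ does not increase area. Hence the segments meeting $\partial E_t$ make up a fraction at most $e^t\rho_j^2/r_0^2$ of all segments. Letting $t\downarrow0$ gives
$$\mathrm{Vol}\{u_j=0\}\ge4\pi\Big(1-\frac{\rho_j^2}{r_0^2}\Big)V(a').$$
Almost everywhere on $\{u_j=0\}$ we have $z_j=0$, and so $\phi(z_j)=1$. Apply (3) and Fatou's lemma, and let $a'\uparrow a$:
$$\liminf_j\frac{\mathrm{Vol}\,\Omega_j(R)}{4\pi}\ge W(\rho,R)+\Big(1-\frac{\rho^2}{r_0^2}\Big)V(a).$$
By Lemma 6, (8) holds with $\delta=(1-\rho^2/r_0^2)(V(a)-\Lambda)$.

Now add (8) for $M$ and $\tilde M$ and compare with (5). This gives $4\pi(\delta+\tilde\delta)\le\eta(R)$. In case (b) we have $\eta=0$, and in case (a) we let $R\to\infty$. In both cases $\delta=\tilde\delta=0$. Therefore $\rho=r_0$ and $\mu=m$, and likewise for $\tilde M$.

Using (3) for both manifolds, Fatou's lemma and (5) once more, we obtain
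$$\limsup_j\int_{\Omega_j(R)}\phi(z_j)\le\eta(R)\qquad\text{for all }R\ge R_1 .$$
By Lemma 3, a given compact set lies in every $\Omega_j(R)$ once $R$ is large. Since $\phi(z)\ge\frac12|z-1|^3$ for $z\ge0$, letting $R\to\infty$ finishes the proof. ∎

## 5. The limit is a distance function

**Proposition 8.** *There is a proper $C^1$ function $\sigma:M\to[0,\infty)$ that equals $s$ on $P$, is smooth up to the boundary on $\tilde Q$, and satisfies*
$$|\nabla\sigma|=1,\qquad\Delta\sigma=2k(\sigma).\tag{9}$$

*Proof.* **Compactness.** Put $\sigma_j=\int_{\rho_j}^{w_j}f_{\mu_j}^{-1}\,d\tau$, so that $|\nabla\sigma_j|=z_j$. Then $w_j=\lambda_j(\sigma_j)$, where $\lambda_j$ is increasing and solves
$$\lambda_j''=\kappa\lambda_j+\mu_j\lambda_j^{-2},\qquad\lambda_j(0)=\rho_j,\qquad\lambda_j'(0)=f_{\mu_j}(\rho_j).$$
By Proposition 7, $\lambda_j\to\lambda$ and $k_j:=\lambda_j'/\lambda_j\to k$ locally uniformly on $[0,\infty)$.

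By Lemma 3 and Proposition 7, the $\sigma_j$ are bounded in $L^\infty\cap W^{1,3}$ on compact sets. So a subsequence converges, almost everywhere and weakly in $W^{1,3}_{\rm loc}$, to a function $\sigma\ge0$ with zero trace on $\partial M$.

**The equations.** Apply (H1) to $\pm\epsilon\xi$ and let $\epsilon\downarrow0$. Since $|\nabla u_j|=2k_j(\sigma_j)z_j$, we get
$$\Big|\int_{\{z_j>0\}}\frac{\nabla\sigma_j}{z_j}\cdot\nabla\xi+\int2k_j(\sigma_j)z_j\,\xi\Big|\le\int_{\{z_j=0\}}|\nabla\xi| .$$
It follows that
$$\Big|\int\big(\nabla\sigma_j\cdot\nabla\xi+2k_j(\sigma_j)z_j\,\xi\big)\Big|\le\int|z_j-1|\,|\nabla\xi|.\tag{10}$$
In the limit, $\Delta\sigma=2k(\sigma)$ holds weakly for the glued metric.

Next replace $\xi$ by $\xi\sigma_j$ in (10). Since $|\nabla\sigma_j|^2=z_j^2\to1$ in $L^1_{\rm loc}$, the limit is
$$\int\big(\xi+\sigma\nabla\sigma\cdot\nabla\xi+2k(\sigma)\sigma\xi\big)=0 .$$
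Subtract the weak equation for $\sigma$ tested with $\xi\sigma$. This leaves $\int\xi(1-|\nabla\sigma|^2)=0$, which proves (9).

**Regularity.** The metric is Lipschitz, so elliptic regularity makes $\sigma$ of class $C^{1,\alpha}$. It is smooth away from $\Sigma$, including up to $\partial M$.

Near $\partial M$, $\sigma$ is a smooth nonnegative solution of $|\nabla\sigma|=1$ with zero boundary values, so it equals $s$. On $P$ we have $|\Delta(\sigma-s)|\le C|\sigma-s|$ locally. Unique continuation therefore gives $\sigma=s$ on the connected region $P$. In particular $\sigma|_\Sigma$ is smooth, so $\sigma$ is smooth up to the boundary on $\tilde Q$.

**Properness.** Each set $\{\sigma<c\}$ has finite volume, by (5) and Fatou's lemma. The function $\sigma$ is 1-Lipschitz, and unit balls in the end have volume bounded below. So these sets are bounded. ∎

## 6. Proof of Theorem 1

**Step 1: the level sets.** The function $\sigma$ is proper and has no critical points, so $\sigma^{-1}(0)=\partial M$. Flowing along a smooth vector field transverse to the level sets shows that each $L_c=\{\sigma=c\}$ is a sphere. By (9), the field $\lambda(\sigma)^{-2}\nabla\sigma$ is divergence free. Hence $|L_c|=4\pi\lambda(c)^2$.

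On $\tilde Q$, let $n=\nabla\sigma$. Let $A$ be the second fundamental form of $L_c$, and $\mathring A$ its trace-free part. Bochner's formula and (9) give $\mathrm{Ric}(n,n)=-|A|^2-2k'$. By the Gauss equation, the curvature $K$ of $L_c$ satisfies
$$2K=-6\kappa+4k'+6k^2+|\mathring A|^2 .$$
The same formula holds for the level sets of $s$ in $N_m$, where $\mathring A=0$ and $K=\lambda^{-2}$. Therefore
$$K=\lambda(c)^{-2}+\tfrac12|\mathring A|^2\quad\text{on }L_c\cap\tilde Q.\tag{11}$$

**Step 2: the jump across $\Sigma$.** Along $\Sigma$, identify both ambient tangent spaces with $T\Sigma\oplus\mathbb R\nu$. Since $\sigma$ is $C^1$, the gradients of $s$ and of $\sigma|_{\tilde Q}$ are the same unit vector $n=Z+\theta\nu$, where $Z=\nabla^\Sigma s$.

Let $B=\nabla^2(\sigma|_{\tilde Q})-\nabla^2s$ along $\Sigma$. For tangent vectors $X,Y$,
$$\nabla^2s(X,Y)=\nabla_\Sigma^2s(X,Y)+\theta h(X,Y),\qquad\nabla^2s(X,\nu)=X\theta-h(X,Z).$$
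The same formulas hold for $\sigma|_{\tilde Q}$, with $\tilde h$ in place of $h$. Hence
$$B(X,Y)=\theta\,v(X,Y),\qquad B(X,\nu)=-v(X,Z).\tag{12}$$
By (1) and (9), $\operatorname{tr}B=0$ and $B(n,\cdot)=0$. Since $\operatorname{tr}v=0$, the first relation gives $B(\nu,\nu)=0$. The second then gives
$$v(Z,Z)=-B(n,\nu)=0.\tag{13}$$

**Step 3: Gauss–Bonnet.** Let $c$ be a regular value of $s|_\Sigma$, and let $\Gamma=\Sigma\cap\{s=c\}$, which may be empty. Consider the compact surfaces
$$F=\{s=c\}\cap Q\subset N_m,\qquad \tilde F=L_c\cap\tilde Q\subset N_{\tilde m}.$$
Both have boundary $\Gamma$. Each completes $\{s=c\}\cap P$ to a sphere of area $4\pi\lambda(c)^2$. So they have the same area and the same Euler characteristic.

A unit tangent $T$ of $\Gamma$ is orthogonal to $Z\neq0$. By (13) and $\operatorname{tr}v=0$, we have $v(T,T)=0$. Thus the curvature vector $\nabla^\Sigma_TT-h(T,T)\nu$ of $\Gamma$ is the same in both ambient manifolds. The inner conormals of $F$ and $\tilde F$ also agree, since both equal $|Z|\nu-\theta Z/|Z|$. So the two boundaries have the same geodesic curvature.

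The Gauss–Bonnet theorem now gives
$$\int_{\tilde F}K=\int_FK=\lambda(c)^{-2}|\tilde F| .$$
By (11), $\mathring A=0$ on $\tilde F$. Sard's theorem and continuity then give
$$\nabla^2\sigma=k(\sigma)(g_{\tilde m}-d\sigma^2)\quad\text{on }\tilde Q.\tag{14}$$

**Step 4: congruence.** By (1) and (14), $B=0$. So (12) gives $\theta v=0$ and $v(Z,\cdot)=0$. Since $\theta^2+|Z|^2=1$ and $v$ is trace-free on a surface, $v=0$. That is, $h=\tilde h$.

By (14) and (11), the metric of $\tilde Q$ is locally $d\sigma^2+\lambda(\sigma)^2g_{S^2}$. Computing its Ricci tensor in two ways with (1) gives
$$\frac m{\lambda(\sigma)^3}(g_{\tilde m}-3\,d\sigma^2)=\frac{\tilde m}{\tilde r^3}(g_{\tilde m}-3\,d\tilde s^2).$$
The masses are nonzero, so $d\sigma=\pm d\tilde s$ and $m/\lambda(\sigma)^3=\tilde m/\tilde r^3$. The level sets of $\sigma$ in $\tilde Q$ are thus pieces of coordinate spheres. Comparing Gauss curvatures gives $\tilde r=\lambda(\sigma)$. Hence $m=\tilde m$ and $d\sigma=d\tilde s$.

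Fix $x\in\Sigma$. The points $\iota(x)$ and $\tilde\iota(x)$ have the same radius, and the identification of tangent spaces in Step 2 preserves the unit radial vector. This identification is therefore the differential of some $O\in O(3)$.

The embeddings $O\circ\iota$ and $\tilde\iota$ have the same fundamental forms, and the same position and adapted frame at $x$. Along any curve in $\Sigma$, their positions and frames solve the same Gauss–Weingarten system of ordinary differential equations. Hence $\tilde\iota=O\circ\iota$. ∎

## 7. A weaker ambient hypothesis in all dimensions

We now use the notation of [LMW]. Let $N=(I\times S^n,\ f^{-2}dr^2+r^2g_{S^n})$ with $n\ge2$, and put
$$u=\int\frac{r\,dr}f,\qquad\Phi=\frac{ff_r}{r^3}+\frac{1-f^2}{r^4},\qquad L=\partial_u^2+(n-1)\Phi .$$
Theorem 1.1 of [LMW] assumes that $\Phi$ has one sign and that $Lf\le0$. It is the case $\omega=f$ of the next result, which follows from their integral identity.

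**Proposition 9.** *Let $\epsilon=\pm1$ and $\epsilon\Phi\ge0$. Suppose some positive function $\omega(u)$ satisfies $L\omega\le0$ and $\epsilon(\omega/f)_u\ge0$. Then two isometric immersions of $(S^n,g)$ in $N$ with the same mean curvature and positive support functions have the same second fundamental form. If $\epsilon\Phi>0$, they differ by an element of $O(n+1)$.*

*Proof.* Let $\varphi,\tilde\varphi$ be the support functions. For every solution of $Lw=0$, [LMW, §4] proves
$$\int_{S^n}\Big[\tfrac12\big(w(u)\tilde\varphi+w(\tilde u)\varphi\big)|\tilde h-h|^2+n(n-1)\big(\tilde\varphi\,G(u,\tilde u)+\varphi\,G(\tilde u,u)\big)\Big]=0,$$
where $G(x,y)=\int_x^y\big(f(x)w(t)-w(x)f(t)\big)\Phi(t)\,dt$.

Work on a compact interval containing the values of $u$ and $\tilde u$. Prescribe $w=\omega$ and $w_u=\omega_u+\epsilon$ at the left endpoint if $\epsilon=1$, and at the right endpoint if $\epsilon=-1$. As long as $w>0$,
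$$(w_u\omega-w\omega_u)_u=-wL\omega\ge0 .$$
So $\epsilon(w/\omega)_u>0$, and $w$ stays positive on the whole interval. Hence $\epsilon(w/f)_u>0$, which gives $G\ge0$. The identity yields $h=\tilde h$.

If $\epsilon\Phi>0$, then $G(x,y)>0$ for $x\ne y$, so $u=\tilde u$. Then $\varphi=\tilde\varphi$, and congruence follows as in Step 4 above. ∎

Two choices of $\omega$ give hypotheses that involve no derivative of the curvature.

* Since $r_u=f/r$ and $r_{uu}=r\Phi-r^{-3}$, the choice $\omega=r$ works whenever $0\le r^4\Phi\le1/n$.
* The choice $\omega=1$ works whenever $\Phi\le0\le f_r$.

The first covers the region $r\ge6m$ of the Reissner–Nordström 3-manifold with charge $0<|q|\le m$. There $Lf=2q^2fr^{-6}>0$, so [LMW, Theorem 1.1] does not apply.

## References

[BC] S. Brendle, O. Chodosh, *A volume comparison theorem for asymptotically hyperbolic manifolds*, arXiv:1305.6628.

[BHS] A. Bobenko, T. Hoffmann, A. Sageman-Furnas, *Compact Bonnet pairs: isometric tori with the same curvatures*, arXiv:2110.06335.

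[Br] H. Bray, *The Penrose inequality in general relativity and volume comparison theorems involving scalar curvature*, thesis, Stanford University, 1997.

[BZ] Y. Bi, J. Zhu, *Riemannian Penrose inequality in all dimensions*, arXiv:2605.00680.

[CGGK] J. Corvino, A. Gerek, M. Greenberg, B. Krummel, *On isoperimetric surfaces in general relativity*, Pacific J. Math. 231 (2007).

[CZ] P.-N. Chen, X. Zhang, *A rigidity theorem for surfaces in Schwarzschild manifold*, arXiv:1802.00887.

[HI] G. Huisken, T. Ilmanen, *The inverse mean curvature flow and the Riemannian Penrose inequality*, J. Differential Geom. 59 (2001), 353–437.

[HMZ] O. Hijazi, S. Montiel, X. Zhang, *Dirac operator on embedded hypersurfaces*, arXiv:math/0012262.

[LM] S. Lu, P. Miao, *Rigidity of Riemannian Penrose inequality with corners and its implications*, arXiv:2010.07963.

[LMW] C. Li, P. Miao, Z. Wang, *Uniqueness of isometric immersions with the same mean curvature*, arXiv:1802.04244.

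[LT] H. B. Lawson, R. Tribuzy, *On the mean curvature function for compact surfaces*, J. Differential Geom. 16 (1981), 179–183.

[Mi] P. Miao, *Positive mass theorem on manifolds admitting corners along a hypersurface*, Adv. Theor. Math. Phys. 6 (2002).

[OA] OpenAI, *The nonmaximal anti-de Sitter Penrose inequality and original-data rigidity*, preprint, October 2026, github.com/openai/math.

[SWY] Y. Shi, W. Wang, H. Yu, *On the rigidity of Riemannian–Penrose inequality for asymptotically flat 3-manifolds with corners*, arXiv:1708.06373.
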